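# Strict covariance of the Brink–Schwarz superparticle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Getzler and Pohorence proved that the ten-dimensional superparticle is covariant up to an infinite series of homotopies. We show that the series can be made to stop at its first term, as it does for an AKSZ model. This holds for all worldline vector fields, not only translations, and in every dimension $d\ge3$. After adding one contractible pair with values in the celestial sphere, we give the solution by a closed formula that is exactly super-Poincaré invariant. No auxiliary manifold of smaller dimension can do this.

## 1. Introduction

### Previous results

Let $S$ be the Batalin–Vilkovisky (BV) action of the Brink–Schwarz superparticle [BS], found by Lindström et al. [L]. Let $s=(S,-)$, and let $D$ be the density that generates worldline translations. Getzler [G1] calls a theory *covariant* if there is a series $S_u=S+\sum_{j\ge0}u^{j+1}\int G_j$, in a constant $u$ of degree 2, such that

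$$\delta S_u+\tfrac12(S_u,S_u)=-u{\textstyle\int} D. \tag{1}$$

Here $\delta$ is the Thom–Whitney differential of an open cover. It is absent if no cover is used.

**Theorem** (Getzler–Pohorence [GP, §§6–7]). *For $d=10$ and one Majorana–Weyl spinor, (1) has a supersymmetric solution in the Thom–Whitney complex of the cover $U_\mu=\{p_\mu\ne0\}$ of $M_0=\{(x,p):p\neq0\}$. It is Lorentz invariant up to homotopy.*

Their $G_0$ is explicit, and the infinitely many remaining terms come from a cohomology vanishing theorem. To my knowledge this is the best previous result. The sequel [GP2] treats gauge fixing, again with Lorentz invariance up to homotopy. By contrast, for the AKSZ models [AKSZ] studied in [G1, G2], the solution is linear in $u$.

### New results

We let $u=u(t)$ be an arbitrary worldline vector field.

**Definition.** A *strict covariance* is an even, $u$-independent density $G$ of degree $-2$, transforming as a quadratic differential on the worldline, such that $S_u=S+\int uG$ satisfies

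$$\delta S_u+\tfrac12(S_u,S_u)=-{\textstyle\int} uD. \tag{2}$$

For constant $u$, this is a solution of (1) with $G_j=0$ for all $j\geq1$. For general $u$ it says more. Put $I_f=\int fG$ and $J_f=-\int fD$. Polarizing (2), and using the transformation law of $G$, gives the Cartan relations

$$(\delta+s)I_f=J_f,\qquad (I_f,I_h)=0,\qquad (J_f,I_h)=I_{\dot fh-f\dot h}.$$

The following theorems hold for every $d\ge3$ and every spinor module as in §2. This includes the case of [GP], types IIA and IIB, and $d=11$.

**Theorem A.** *The superparticle, with its original fields and action, has a strict covariance invariant under translations and supersymmetry. It can be chosen in either of the following ways:*

1. *in the Thom–Whitney complex of $\{U_\mu\}$, with only the $p_\mu$ and the einbein $e$ as denominators;*
2. *globally on $M_0$, with no cover, invariant under $\mathrm{Spin}(d-1)$, and with only $|p|^2=\sum_\mu p_\mu^2$ and $e$ as denominators.*

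The einbein is invertible in the algebra of [GP], although their solution does not use $e^{-1}$. The density in Theorem A is produced by a convergent recursion. The next theorem gives a closed formula that does not involve $e^{-1}$.

Let $\Sigma\cong S^{d-2}$ be the sphere of null lines, and let $n(y)$ span the line $y\in\Sigma$. Adjoin a field $y\in\Sigma$ and its ghost $r=sy$, by adding $\int y_i^+r^i$ to the action. Put $\widetilde M=\{n\cdot p\ne0\}\subset M_0\times\Sigma$.

**Theorem B.** *In the notation of §3, put $\nu=n_\mu\Gamma^\mu z^{-1}$ and $\rho=(sn_\mu)\Gamma^\mu z^{-1}$. Then*

$$G=x^+\!\cdot p^++ec^+-r_i^+\dot y^i+\frac12\sum_{j=0}^{d-2}\frac{\langle\Psi,\nu\rho^j\Psi\rangle}{(2\,n\cdot p)^{j+1}} \tag{3}$$

*is a strict covariance, globally defined on $\widetilde M$ and invariant under the full super-Poincaré algebra. With smooth coefficients, the inclusion of the original BV algebra of local functions on $M_0$ into the extended one on $\widetilde M$ is a quasi-isomorphism.*

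**Theorem C.** *Replace $\Sigma$ by a manifold $Y$ with an action of the Lorentz Lie algebra and $\dim Y<d-2$, for example a point. Let $O\subset M_0\times Y$ be an open set containing a point with $x=0$ and $p^2=0$. Then no Lorentz-invariant even functional $F$ of ghost number $-2$ on $O$ satisfies $sF=-\int D$, even with smooth coefficients.*

Thus $\mathrm{Spin}(d-1)$ cannot be replaced by the Lorentz group in Theorem A(2), and the number $d-2$ of auxiliary pairs in Theorem B is optimal.

The proofs reduce (2) to an operator Riccati equation, and do not use the vanishing theorem of [GP].

Several ingredients come from earlier work. The fields $\Psi$, identity (10), and the vector $q$ in case 1 of §6 are from [GP]. The use of $c/e$ as a reparametrization ghost appears in [G1]. Auxiliary null directions for the superparticle go back to [S, GHS]. Formula (3) is modelled on Berkovits's $b$-ghost [B], in which non-minimal variables replace a cover.

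## 2. Conventions

**Spinors.** Let $\eta$ be the metric of $\mathbb R^{d-1,1}$. Let $\mathbb S=\mathbb S_+\oplus\mathbb S_-\neq0$ be a finite-dimensional real vector space with maps $\gamma^\mu:\mathbb S_\pm\to\mathbb S_\mp$ such that $\gamma^\mu\gamma^\nu+\gamma^\nu\gamma^\mu=2\eta^{\mu\nu}$. Let $\mathsf T$ be a nondegenerate symmetric form on $\mathbb S$ for which $\mathbb S_\pm$ are isotropic and each $\gamma^\mu$ is self-adjoint.

**Fields.** The fields are:

- $x,p,e$, which are even and of ghost number 0;
- $c$, which is odd and of ghost number 1;
- $\theta_m\in\mathbb S_{(-1)^m}$ for $m\ge0$, of ghost number $m$ and parity $m+1$;
- a point $y$ of an auxiliary manifold $Y$, and an odd $r\in T_yY$ of ghost number 1.

The original theory is the case where $Y$ is a point. Each field $\phi$ has an antifield $\phi^+$ of opposite parity, ghost number $-1-\mathrm{gh}\,\phi$, and antifield number $1+\mathrm{gh}\,\phi$.

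As in [GP], the sheaf $\mathcal A$ of local functions consists of polynomials in $e^{-1}$ and the jet variables, with coefficients functions of $(x,p,y)$, completed with respect to antifield number. The total derivative is written $\partial a=\dot a$. Functionals are sections of $\mathcal F=\mathcal A/\partial\mathcal A$.

**Bracket.** We use the signs of [GP], with left derivatives. The Hamiltonian vector field of a functional $F$ is

$$\begin{aligned}
X_F\phi&=(-1)^{|\phi|}\frac{\delta F}{\delta\phi^+},& X_F\phi^+&=(-1)^{|\phi|}\frac{\delta F}{\delta\phi}&&(F\text{ even}),\\
X_F\phi&=-\frac{\delta F}{\delta\phi^+},& X_F\phi^+&=\frac{\delta F}{\delta\phi}&&(F\text{ odd}).
\end{aligned}$$

The antibracket is $(F,F')=X_FF'$. It is symmetric on even functionals, and $[X_F,X_{F'}]=X_{(F,F')}$. All commutators are graded.

**Thom–Whitney complex.** An element is a family of sections over the sets $U_{\mu_0}\cap\dots\cap U_{\mu_\ell}$, with coefficients in polynomial forms on the simplex $\Delta^\ell$, compatible with faces and degeneracies. We complete with respect to antifield number after tensoring with forms. Forms are constants for $\partial$ and for the bracket, and $\delta$ is their differential. Every construction below commutes with restrictions, faces and degeneracies. Put $\mathbf s=\delta+s$.

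**Weights.** The variable $u$ is even, has independent jets $\partial^\ell u$, and has no antifield. If $a$ is independent of $u$, then $\int ua=0$ implies $a=0$. *Degree* means ghost number, plus form degree, plus twice the order in $u$.

Give $x,p,c,e^+,\theta_m,y,r$ weight 0, their conjugates $x^+,p^+,c^+,e,\theta_m^+,y^+,r^+$ weight 1, and $u$ weight $-1$. For a further external variable $f$, let $\mathcal L_f$ be the derivation that commutes with $\partial$ and satisfies

$$\mathcal L_fa=f\dot a+w\dot fa$$

on each of these variables $a$, where $w$ is its weight. Any expression $a$ satisfying this identity is said to have weight $w$.

A functional is *natural* if $\mathcal L_f$ annihilates it. Natural functionals are closed under the bracket. If $G$ is independent of $u$, integration by parts shows that $\int uG$ is natural exactly when $G$ has weight 2.

**The non-spinor sector.** Put

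$$\begin{aligned}
S^0&={\textstyle\int}\big(p\cdot\dot x-\tfrac12ep^2+(\dot e^+-p\cdot x^+)c+y_i^+r^i\big),\\
G^0&=x^+\!\cdot p^++ec^+-r_i^+\dot y^i,\\
D^0&=x^+\!\cdot\dot x+p^+\!\cdot\dot p-e\dot e^++c^+\dot c+y_i^+\dot y^i+r_i^+\dot r^i,\\
D&=D^0+\textstyle\sum_{m\ge0}\mathsf T(\theta_m^+,\dot\theta_m).
\end{aligned}$$

These expressions do not depend on the chart of $Y$. The functional $-\int fD$ generates $\mathcal L_f$ on fields and antifields. Since $\mathcal L_uu=0$,

$$({\textstyle\int} uD,F)=0\quad\text{for every natural }F. \tag{4}$$

The vector field $s^0=X_{S^0}$ annihilates $p,c,r,y^+$, and acts on the other variables by

$$\begin{gathered}
x\mapsto-cp,\qquad p^+\mapsto\dot x-ep+cx^+,\qquad e\mapsto-\dot c,\qquad r^+\mapsto y^+,\\
x^+\mapsto-\dot p,\qquad e^+\mapsto-\tfrac12p^2,\qquad c^+\mapsto\dot e^+-p\cdot x^+,\qquad y\mapsto r.
\end{gathered}$$

Substitution gives

$$(S^0,S^0)=0,\qquad s^0G^0=-D^0,\qquad({\textstyle\int} uG^0,{\textstyle\int} uG^0)=0. \tag{5}$$

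Let $\mathcal B$ be the subalgebra depending only on forms and on the jets of $p,x^+,e^+,c^+,y,r,u$. No two of these variables are conjugate. The vector field $g=X_{\int uG^0}$ annihilates $x^+,c^+,y,u$ and the spinors, and

$$gp=-ux^+,\qquad ge^+=uc^+,\qquad gr=u\dot y.$$

On $\mathcal B$, both $s^0$ and $g$ preserve weights, and checking generators gives

$$(s^0)^2=0,\qquad g^2=0,\qquad[s^0,g]=\mathcal L_u. \tag{6}$$

## 3. An operator calculus for the ghost tower

Consider sequences $\alpha=(\alpha_m)_{m\in\mathbb Z}$ of local functions, where $\alpha_m$ takes values in $\mathbb S_{(-1)^m}$. The degree and parity of a sequence are defined by $\deg\alpha_m=\deg\alpha+m$ and $|\alpha_m|=|\alpha|+m+1$.

Put $\epsilon_m=(-1)^{m(m+1)/2}$, so that $\epsilon_{-m-1}=\epsilon_m$ and $\epsilon_{m-1}=(-1)^m\epsilon_m$. Define

$$\langle\alpha,\beta\rangle=\sum_{m\in\mathbb Z}\epsilon_m(-1)^{m|\beta|}\,\mathsf T(\alpha_{-m-1},\beta_m).$$

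The sum converges because the antifield number of its terms tends to infinity. For a derivation $X$, acting componentwise, the sign rule gives

$$\langle\beta,\alpha\rangle=(-1)^{|\alpha||\beta|}\langle\alpha,\beta\rangle,\qquad X\langle\alpha,\beta\rangle=\langle X\alpha,\beta\rangle+(-1)^{|X||\alpha|}\langle\alpha,X\beta\rangle.$$

Define odd operators $\Gamma^\mu$ of degree 1, and an even operator $z$ of degree 2, by

$$(\Gamma^\mu\alpha)_m=(-1)^{|\alpha|+m+1}\gamma^\mu\alpha_{m+1},\qquad(z\alpha)_m=\alpha_{m+2}.$$

They graded-commute with local functions and with derivations. Also $[z,\Gamma^\mu]=0$ and $[\Gamma^\mu,\Gamma^\nu]=2\eta^{\mu\nu}z$.

Let $P_m$, $P_+$ and $P_-$ be the projections onto index $m$, indices $\ge0$ and indices $<0$. Let $\mathcal E$ be the algebra generated by these projections, $\mathcal B$, $\Gamma^\mu$, $z^{\pm1}$ and $\partial$. Products in $\mathcal E$, such as $\nabla u$ below, are compositions.

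Adjoints are defined by $\int\langle Z\alpha,\beta\rangle=(-1)^{|Z||\alpha|}\int\langle\alpha,Z^*\beta\rangle$, so that $(ZZ')^*=(-1)^{|Z||Z'|}Z'^*Z^*$. Functions are self-adjoint. Shifting the summation index, or integrating by parts, gives

$$(\Gamma^\mu)^*=-\Gamma^\mu,\quad z^*=-z,\quad\partial^*=-\partial,\quad P_m^*=P_{-m-1},\quad P_\pm^*=P_\mp.$$

Set

$$\begin{gathered}
Q=p_\mu\Gamma^\mu-2e^+z,\qquad B=x_\mu^+\Gamma^\mu+2c^+z,\qquad\nabla=\partial+B,\\
C=\tfrac12x^+_\mu\Gamma^\mu P_0+2c^+zP_1,\qquad L=P_+\nabla+C.
\end{gathered}$$

Thus $Q^*=-Q$ and $\nabla^*=-\nabla$. Derivations of $\mathcal B$ that commute with $\partial$ act on $\mathcal E$ through its coefficients. Define

$$\mathbf dZ=(\delta+s^0)(Z)-[Q,Z].$$

We say that $Z$ has *type* $(a,b)$ if

$$\mathcal L_f(Z)=(f\partial+b\dot f)Z-Z(f\partial+a\dot f).$$

Such an operator takes weight $a$ to weight $b$. The operators $\nabla$ and $L$ have type $(0,1)$, the operator $u$ has type $(1,0)$, and $Q$ has type $(a,a)$ for every $a$. Both $\mathbf d$ and $g$ preserve types and commute with taking adjoints.

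**Lemma 1.**

(a) $\mathbf d^2=0$, $g^2=0$, and $\mathbf d\nabla=g\nabla=0$.

(b) *$(\mathbf dg+g\mathbf d)Z$ equals $u\nabla Z-Z\nabla u$ if $Z$ has type $(1,0)$, and equals $\nabla uZ-Zu\nabla$ if $Z$ has type $(0,1)$.*

(c) $L=LP_+$, $L^*=P_-L^*$, and $L-L^*=\nabla$.

*Proof.* (a) We have $Q^2=p^2z=s^0(Q)$, which with (6) gives $\mathbf d^2=0$. Next, $\mathbf d\nabla=s^0(B)+\dot Q-[Q,B]$, and

$$s^0(B)+\dot Q=-2(p\cdot x^+)z=[Q,B].$$

The assertions about $g$ are immediate.

(b) Since $g(Q)=-uB$, equation (6) gives $(\mathbf dg+g\mathbf d)Z=\mathcal L_u(Z)+[uB,Z]$. Now insert the definition of type.

(c) The first two identities follow from $P_+\nabla P_-=0$. We compute

$$C-C^*=x_\mu^+\Gamma^\mu P_0+2c^+z(P_0+P_1)=P_-\nabla P_+.$$

Hence $L-L^*=P_+\nabla+\nabla P_-+P_-\nabla P_+=\nabla$. ∎

Extend $\theta$ by zero to negative indices. Put $\pi_m=\epsilon_m\theta^+_{-m-1}$ for $m<0$, and $\pi_m=0$ for $m\geq 0$. The even sequence

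$$\Psi=\pi+L\theta$$

has weight 1. Its components are exactly the composite fields $\Psi_m$ of [GP, §4].

Let $F$ be an even functional. Suppose that its first variation, under even variations $\theta',\pi'$ of the spinors, is $\int(\langle\theta',\alpha\rangle-\langle\pi',\beta\rangle)$. The definitions of $X_F$ and of the pairing then give

$$X_F\theta=P_+\beta,\qquad X_F\pi=P_-\alpha. \tag{7}$$

**Proposition 2.** *Put $N=-\mathbf dL$ and*

$$S=S^0+S',\qquad S'={\textstyle\int}\big(\tfrac12\langle\theta,N\theta\rangle-\langle\pi,Q\theta\rangle\big).$$

*Then $S$ is natural and super-Poincaré invariant, and*

$$(S,S)=0,\qquad s|_{\mathcal B}=s^0,\qquad s\theta=P_+Q\theta,\qquad s\Psi=Q\Psi.$$

*Translations and supersymmetries annihilate $\Psi$, $\mathcal B$, $G^0$, $c$ and $e$.*

In [GP, §4], the action of [L] is characterized by the master equation, the equation $s\Psi=Q\Psi$, and the requirement that $S'$ depend only on the spinors and $p,x^+,e^+,c^+$. So $S$ is that action in the case considered there. Its classical part is

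$${\textstyle\int}\big(p_\mu(\dot x^\mu-\tfrac12\mathsf T(\gamma^\mu\theta_0,\dot\theta_0))-\tfrac12ep^2\big). \tag{8}$$

*Proof.* The operator $N$ has type $(0,1)$, so $S$ is natural. Since $S'$ involves only $\mathcal B$ and the spinors, $s=s^0$ on $\mathcal B$.

By Lemma 1, $N-N^*=-\mathbf d\nabla=0$. Also $N=NP_+$, because $L=LP_+$ and $P_+QP_-=0$. Taking adjoints gives $N=P_-N$. Now (7) yields $s\theta=P_+Q\theta$ and $s\pi=Q\pi+N\theta$. Therefore

$$s\Psi=Q\pi+(N+s^0(L)+LQ)\theta=Q\pi+QL\theta=Q\Psi.$$

Since $s(Q)=Q^2$, the derivation $s^2$ annihilates $\theta$ and $\Psi$. It annihilates $\mathcal B$, and hence also $\pi$. Thus the spinor variational derivatives of $(S,S)$ vanish. But $(S,S)=2(S^0,S')+(S',S')$ is homogeneous quadratic in the spinors, so it vanishes by Euler's identity.

Poincaré invariance is manifest. For $\varepsilon\in\mathbb S_+$, supersymmetry is generated by

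$${\textstyle\int}\mathsf T(\varepsilon,\theta_0^+-\tfrac12x_\mu^+\gamma^\mu\theta_0)={\textstyle\int}\mathsf T\big(\varepsilon,(\Psi-\nabla\theta)_{-1}\big).$$

The sequence $\Psi-\nabla\theta$ is supported in negative indices, and $(s-Q)(\Psi-\nabla\theta)=\nabla P_-Q\theta$. Hence $s(\Psi-\nabla\theta)_{-1}=\partial(Q\theta)_{-1}$, and the generator is $s$-closed.

Its vector field moves only $x,\theta_0,\theta_0^+$, with $\theta_0\mapsto-\varepsilon$ and $\theta_0^+\mapsto-\frac12x^+_\mu\gamma^\mu\varepsilon$. It therefore annihilates

$$\Psi_{-1}=\theta_0^++\tfrac12x_\mu^+\gamma^\mu\theta_0+2c^+\theta_1,$$

and it clearly annihilates the other components of $\Psi$. ∎

## 4. Reduction to a Riccati equation

For $Z\in\mathcal E$, write $F_Z=\frac12\int\langle\Psi,Z\Psi\rangle$. We allow formal series in the jets of $u$.

**Proposition 3.** *Let $K$ be odd, self-adjoint, of degree 1 and of type $(1,0)$. Then $H=\int uG^0-F_K$ is natural, and*

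$$\mathbf sH+\tfrac12(H,H)+{\textstyle\int} uD=-F_{\mathcal R(K)},\qquad\mathcal R(K):=\mathbf dK+gK-K\nabla K-u. \tag{9}$$

*In particular, $S_u=S+H$ solves (2) if $\mathcal R(K)=0$.*

*Proof.* Naturality follows from the type of $K$. We first show that

$$s{\textstyle\int} uG^0=-{\textstyle\int} uD+F_u. \tag{10}$$

Since $gL=0$, Lemma 1(b,c) gives

$$gN=-\nabla uL+Lu\nabla=L^*uL-LuL^*=L^*uL.$$

The last step uses $P_+P_-=0$. We have $\langle\pi,\pi\rangle=0$ and $\langle\pi,L\theta\rangle=\langle\pi,\nabla\theta\rangle$. Therefore

$$(S',{\textstyle\int} uG^0)=gS'={\textstyle\int} u\big(\tfrac12\langle L\theta,L\theta\rangle+\langle\pi,B\theta\rangle\big)=F_u-{\textstyle\int} u\langle\pi,\dot\theta\rangle.$$

As $D=D^0+\langle\pi,\dot\theta\rangle$, this and (5) prove (10).

Next, $s\Psi=Q\Psi$, $Q^*=-Q$ and $g\Psi=0$ give

$$\mathbf sF_K=F_{\mathbf dK},\qquad({\textstyle\int} uG^0,F_K)=F_{gK}.$$

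Finally, $X_{F_K}$ annihilates $\mathcal B$, and the spinor variation of $F_K$ is $\int\langle\pi'+L\theta',K\Psi\rangle$. By (7),

$$X_{F_K}\Psi=(L^*-L)K\Psi=-\nabla K\Psi.$$

Consequently

$$(F_K,F_K)=-{\textstyle\int}\langle\nabla K\Psi,K\Psi\rangle=2F_{K\nabla K}.$$

These identities, together with (5), give (9). ∎

## 5. Proof of Theorem B

Take $Y=\Sigma$ and work on $\widetilde M$.

**The equation.** The operator $\nu=n_\mu\Gamma^\mu z^{-1}$ is odd and self-adjoint. Since $n$ is null, $\nu^2=0$. Put

$$A=\mathbf d\nu=\rho-2\,n\cdot p.$$

The operator $\rho$ is linear in the $d-2$ odd variables $r^i$, so $\rho^{d-1}=0$ and $A$ is invertible. Moreover $A^*=A$ and $\mathbf dA=0$. Applying $\mathbf d$ to $\nu^2=0$ shows that $A$ commutes with $\nu$. Hence

$$k=\nu A^{-1}=-\sum_{j=0}^{d-2}\frac{\nu\rho^j}{(2\,n\cdot p)^{j+1}}$$

satisfies

$$k^*=k,\qquad\mathbf dk=1,\qquad k\nu=0,\qquad k^2=0.$$

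We have $g\nu=0$ and

$$gA=u(\dot n_\mu\Gamma^\mu z^{-1}+2\,n\cdot x^+)=u[\nabla,\nu].$$

It follows that

$$gk=\nu A^{-1}(gA)A^{-1}=uk(\nabla\nu-\nu\nabla)A^{-1}=uk\nabla k.$$

The operator $K=uk$ has degree 1 and type $(1,0)$, and

$$\mathcal R(uk)=u+u^2k\nabla k-(u^2k\nabla k+u\dot u\,k^2)-u=0.$$

By Proposition 3, $G=G^0-\frac12\langle\Psi,k\Psi\rangle$ is a strict covariance. This is formula (3).

**Invariance.** Rescaling $n$ by a nowhere-zero function $\lambda(y)$ replaces $\nu$ by $\lambda\nu$, and $A$ by $\lambda A+(s\lambda)\nu$. Since $\nu^2=0$ and $A$ commutes with $\nu$, this leaves $k$ unchanged. So $k$ does not depend on the choice of representative $n(y)$, and (3) is globally defined and Lorentz invariant. Invariance under translations and supersymmetry follows from Proposition 2.

**The quasi-isomorphism.** Use smooth coefficients, and write $\mathcal A$ and $\widetilde{\mathcal A}$ for the original and extended sheaves.

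On any open set where $p^2\neq0$ we have $1=s(-2e^+/p^2)$, so the complex of sections is acyclic. Both sheaves admit partitions of unity, so their Mayer–Vietoris sequences are exact. It follows that restriction to any open neighbourhood of $\{p^2=0\}$ is a quasi-isomorphism.

Normalize $n$ so that $n\cdot p=p_0+\vec y\cdot\vec p$, with $\vec y$ a unit vector. On $U=\{p_0\ne0,\ \vec p\neq0\}$ put $\vec y_0=\operatorname{sgn}(p_0)\,\vec p/|\vec p|$, and let

$$W=\big\{(x,p,\vec y)\in U\times\Sigma:\ \vec y\cdot\vec y_0>-\min(1,|p_0|/|\vec p|)\big\}.$$

Then $U\subset M_0$ and $W\subset\widetilde M$ are open neighbourhoods of the respective loci $p^2=0$. It suffices to treat the inclusion $\mathcal A(U)\to\widetilde{\mathcal A}(W)$.

Stereographic projection from $-\vec y_0$ maps each fibre of $W\to U$ onto a ball, possibly of infinite radius, centred at $0\in\vec y_0^{\perp}$. Let $w_\ell,r_\ell,r^+_\ell,w^+_\ell$ be the auxiliary jet coordinates in this chart, computed with $p$ held fixed as a parameter. Since $sp=0$, the differential is the sum of the original one and the fibrewise differential

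$$w_\ell\mapsto r_\ell,\qquad r_\ell^+\mapsto w_\ell^+.$$

Let $\iota$ be the odd derivation given by $r_\ell\mapsto w_\ell$ and $w_\ell^+\mapsto r_\ell^+$, and by zero on the other coordinates. Let $\sigma_\tau$ multiply all the auxiliary coordinates by $\tau\in[0,1]$. Neither depends on a choice of basis of $\vec y_0^\perp$, and neither lowers antifield number.

The commutator $[s,\iota]$ is the Euler vector field of this scaling. Hence $\int_0^1\sigma_\tau^*\,\iota\,d\tau/\tau$ is a homotopy between the identity and the projection $\sigma_0^*$ onto $\mathcal A(U)$. ∎

## 6. Proof of Theorem A

Now let $Y$ be a point. We first construct a series solution of (2), and then remove all its nonlinear terms.

### Step 1: a series solution

Choose a vector $q$ with $2p\cdot q=1$. In the two cases of the theorem, take respectively

$$q^\mu=\sum_{i:\,\mu_i=\mu}\frac{t_i}{2p_\mu},\qquad\qquad q^\mu=\frac{p_\mu}{2|p|^2},$$

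where the $t_i$ are the barycentric coordinates on the simplex.

Put $h=-q_\mu\Gamma^\mu z^{-1}$. The operator $A=\mathbf dh=1-(\delta q_\mu)\Gamma^\mu z^{-1}$ is closed and self-adjoint. It is invertible because $A-1$ is nilpotent on each simplex. Thus

$$k=\tfrac12(hA^{-1}+A^{-1}h)$$

is odd, self-adjoint, of degree $-1$ and of type $(a,a)$ for every $a$, and $\mathbf dk=1$.

Let $K$ be as in Proposition 3. Lemma 1 gives $(\mathbf d+g)^2K=u\nabla K-K\nabla u$. Apply $\mathbf d+g$ to $\mathcal R(K)$ and substitute $(\mathbf d+g)K=\mathcal R(K)+K\nabla K+u$. The result is

$$(\mathbf d+g)\mathcal R(K)=K\nabla\,\mathcal R(K)-\mathcal R(K)\,\nabla K. \tag{11}$$

Suppose that $K$ has no term of order 0 in $u$. Let $Z$ be the term of $\mathcal R(K)$ of lowest order $j$ in $u$. It is even, self-adjoint, of degree 2 and of type $(1,0)$. Since $g$ raises the order in $u$, (11) gives $\mathbf dZ=0$. Replacing $K$ by $K-\frac12(kZ+Zk)$ therefore removes $Z$, and otherwise changes $\mathcal R(K)$ only in orders greater than $j$.

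Starting from $K=0$, we obtain $K=uk+\cdots$ with $\mathcal R(K)=0$. The corresponding functional $H$ is natural and satisfies

$$\mathbf sH+\tfrac12(H,H)=-{\textstyle\int} uD. \tag{12}$$

By Proposition 2 it is invariant under translations and supersymmetry. In case 2 it is also rotation invariant.

### Step 2: strictification

Call the fields of positive ghost number, and their jets, *ghosts*. Let $\mathcal A_{j,l}$ and $\mathcal F_{j,l}$ be the parts of order $j$ in the jets of $u$ and of polynomial degree $l$ in the ghosts. Write $H=\sum_{j\ge1,\,l\ge0}H_{j,l}$.

Let $\kappa$ be the derivation that agrees with $X_{H_{1,0}}$ on ghosts and annihilates all other variables. It is the part of $X_{H_{1,0}}$ that lowers $l$. It commutes with $\partial$, and $\kappa^2=0$.

The proof of the next result uses nothing specific to the superparticle.

**Proposition 4.** *Let $H=\sum_{j\geq1,\,l\geq0}H_{j,l}$ be a natural even solution of (12), of degree 0. Suppose that there is an odd $\xi\in\mathcal A_{0,1}$, of degree 1 and weight $-1$, with $\kappa\xi=u$. Then $H$ is gauge equivalent to $\int uG$, where $G$ is a strict covariance. The action $S$ is unchanged.*

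*Proof.* **A contraction for $\kappa$.** Let $\beta$ be the odd derivation that commutes with $\partial$, sends $u$ to $\xi$, and annihilates all fields and antifields. The even derivation $E=\kappa\beta+\beta\kappa$ commutes with $\kappa$ and $\partial$.

It is zero on $\mathcal A_{0,0}$. On $\mathcal A_{1,0}$ it equals $\kappa\beta=1$. On $\mathcal A_{0,1}$ it equals $\beta\kappa$, which is therefore idempotent. By the Leibniz rule,

$$\prod_{i=j}^{j+l}(E-i)=0\quad\text{on }\mathcal A_{j,l},\text{ and hence on }\mathcal F_{j,l}.$$

For $j\ge1$, then, $E$ is invertible on $\mathcal F_{j,l}$, and its inverse is a polynomial in $E$. So for $F\in\mathcal F_{j,l}$,

$$\kappa F=0\quad\Longrightarrow\quad F=\kappa(\beta E^{-1}F). \tag{13}$$

Both $\kappa$ and $\beta$ commute with $\mathcal L_f$, so this primitive is natural if $F$ is.

**A filtration.** Define the *level* of $\mathcal F_{j,l}$ to be $j+l-1$. Each term of a bracket removes at most one ghost. Hence the bracket of terms of levels $a$ and $b$ has level at least $a+b$.

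The differential $\mathbf s$ preserves $j$ and does not lower $l$. Indeed, $s$ of a ghost has positive ghost number, so each of its monomials contains a ghost. The only component of $H$ of level 0 is $H_{1,0}$.

**The induction.** Order the pairs $(j,l)$ with $j\ge2$ by increasing level, and within a level by decreasing $j$. Suppose that the components of $H$ at all pairs preceding $(j,l)$ vanish. Put $a=j+l-1\geq1$.

Consider the $(j+1,l-1)$ component of (12). The term $\mathbf sH$ contributes nothing, since the pairs $(j+1,l')$ with $l'\le l-1$ precede $(j,l)$. In a contributing bracket, one factor has order at least 2 in $u$, and hence level at least $a$. The other factor must then be $H_{1,0}$, and the first must be $H_{j,l}$. Thus

$$\kappa H_{j,l}=0.$$

For $l=0$ this equation holds trivially.

Put $R=\beta E^{-1}H_{j,l}\in\mathcal F_{j-1,l+1}$. It is natural, odd, of degree $-1$ and of level $a$. Apply the gauge transformation

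$$H\longmapsto e^{\operatorname{ad}R}H-\frac{e^{\operatorname{ad}R}-1}{\operatorname{ad}R}\,\mathbf sR.$$

Since $j-1\ge1$, this converges in the $u$-adic topology and creates no term of order 0 in $u$. It transforms the curvature $\mathbf sH+\frac12(H,H)$ by $e^{\operatorname{ad}R}$, so it preserves (12) by (4).

Modulo terms of level greater than $a$, the change in $H$ is $-\kappa R-\mathbf sR$. By (13), the first term cancels $H_{j,l}$. At level $a$, the second term changes only $H_{j-1,l+1}$, which either comes later in the order or is linear in $u$. The component $H_{1,0}$ is unchanged, and hence so is $\kappa$. This completes the inductive step.

**Convergence.** There are finitely many steps at each level, so each component of $H$ changes only finitely often. All the functionals $H$ and $R$ have nonpositive ghost number, so a monomial in them containing $l$ ghosts has antifield number at least $l$. At each order in $u$, the solutions and the composite gauge transformations therefore converge in the antifield completion.

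The limit is a natural solution of (12) that is linear in the jets of $u$. Integration by parts writes it uniquely as $\int uG$, and naturality says that $G$ has weight 2. ∎

### Step 3: the superparticle

For the solution of Step 1, the part linear in $u$ is $\int uG^0-F_{uk}$. The operator $k$ does not contain $c^+$, and every occurrence of $c^+$ in $\Psi$ is multiplied by a ghost. So $c^+$ occurs in $H_{1,0}$ only through $\int uec^+$. Hence $\kappa c=-ue$, and Proposition 4 applies with

$$\xi=-c/e.$$

The symmetries listed in Theorem A preserve the bigrading and fix $S$, $H$, $u$ and $\xi$. They therefore commute with $\kappa$ and $\beta$, and fix every $R$ and the resulting $G$. The only denominators introduced are powers of those in $q$ and $\xi$. This proves Theorem A. ∎

## 7. Proof of Theorem C

Suppose that $F$ exists, and put $X=X_F$. Then $[s,X]=X_{-\int D}=\partial$, and $X$ commutes with the Lorentz action. Write $\gamma(v)=v_\mu\gamma^\mu$, and let $(0,\bar p,\bar y)\in O$ with $\bar p^2=0$.

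The infinitesimal null rotations $v\wedge\bar p$, for $v\in\bar p^\perp/\mathbb R\bar p$, form a vector space of dimension $d-2$. Since $\dim Y<d-2$, some nonzero $\Lambda=v\wedge\bar p$ vanishes at $\bar y$.

The metric on $\bar p^\perp/\mathbb R\bar p$ is definite, so $\gamma(v)$ is invertible. It anticommutes with $\gamma(\bar p)$. The generator $\Lambda$ annihilates $\bar p$, and acts on spinors by a nonzero multiple of $\gamma(v)\gamma(\bar p)$.

There is a nonzero $\psi\in\mathbb S_+$ with $\gamma(\bar p)\psi=0$. Indeed, for any nonzero $\chi\in\mathbb S_+$, either $\chi$ or $\gamma(v)\gamma(\bar p)\chi$ has this property. Let $\zeta$ be an odd constant. Since $\zeta^2=0$, the curve

$$x=t\bar p,\qquad p=\bar p,\qquad e=1,\qquad\theta_0=t\zeta\psi,\qquad y=\bar y$$

solves the Euler–Lagrange equations of (8).

Let $\mathrm{ev}$ denote evaluation on the jet of this curve at $t=0$, with all variables of nonzero ghost number set to zero. Then $\mathrm{ev}\circ s=0$, because the curve is a solution. Also $\mathrm{ev}\circ\Lambda=0$, because $\Lambda$ fixes the curve.

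Apply $\mathrm{ev}$ to the identity

$$\dot\theta_0=s(X\theta_0)+X\big(-\gamma(p)\theta_1-2e^+\theta_2\big).$$

Writing $\lambda=\mathrm{ev}(X\theta_1)$, we obtain

$$\gamma(\bar p)\lambda=-\zeta\psi\ne0.$$

On the other hand, applying $\mathrm{ev}$ to $X(\Lambda\theta_1)=\Lambda(X\theta_1)$ gives $\gamma(v)\gamma(\bar p)\lambda=0$. This contradicts the invertibility of $\gamma(v)$. ∎
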